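\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\Hh}{{\mathsf H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Uc}{\mathcal{U}}

\begin{document}
\title{Transmit Correlation Diversity: One Scheme, a Simpler Proof, and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang, Ngo, Yang, and Nosratinia gave an achievable degrees of freedom (DoF)
region for the two-user MIMO broadcast channel in which the transmit correlation
eigenspaces overlap and the receivers must learn their channels. Their proof uses
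three transmission schemes. This paper replaces them with a single transmit
matrix that factors in two ways, so that each user sees a channel multiplying its
own pilots and data. The resulting region can be strictly larger than the
original one. It contains every DoF pair of the original theorem, with one
unavoidable exception: when a receiver is short of antennas, one of the stated
pairs can be unachievable. We determine exactly for which stream and antenna
numbers that pair is guaranteed, and give a corrected pair that is always
achievable.
\end{abstract}

\section{Introduction}

A receiver in block fading pays for learning its channel. Zheng and
Tse~\cite{ZT} explained this cost geometrically: at high signal-to-noise ratio
(SNR), the information lies in the row space of the transmitted matrix. Hassibi
and Hochwald~\cite{HH} analyzed the corresponding pilot-based schemes. In a
broadcast channel the cost can be shared. Nam \emph{et al.}~\cite{Nam} studied
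the training savings available when users have different transmit correlation
eigenspaces. Li and Nosratinia~\cite{LN1,LN2} introduced \emph{product
superposition}, in which data for one user is hidden inside the effective channel
of another.

Overlapping eigenspaces were treated by Zhang, Fadel, and Nosratinia~\cite{ZFN},
by Ngo, Yang, and Guillaud~\cite{NYG}, and by Zhang and Nosratinia~\cite{ZN}.
These works led to the paper of Zhang, Ngo, Yang, and Nosratinia~\cite{ZNYN},
which is the closest to the present one. We take as its main theorem the two-user
DoF region without free channel state information at the receiver (CSIR),
\cite[Thm.~3]{ZNYN}.\footnote{Numbering and the correction below refer to the
arXiv version of~\cite{ZNYN}. We have not compared it with the journal version.}
That region is spanned by the single-user points and five families of DoF pairs.
The proof, the only one we know, obtains two families from product superposition,
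two from rate splitting, and one from a hybrid scheme. The last two schemes depend
on which user has more private beams.

Our starting point is that two subspaces of $\CC^{s_0+s_1+s_2}$, of dimensions
$s_0+s_1$ and $s_0+s_2$, always share $s_0$ dimensions. Each user's data can
therefore select a row space freely. The transmitter sends the intersection on
the $s_0$ common beams, and finds it by solving one linear equation. In effect,
product superposition runs in both directions at once.

The contributions are the following.
\begin{enumerate}
\item One scheme achieves a DoF pair and its mirror image
(Theorem~\ref{thm:main}), for all antenna numbers and with no ordering of the
users. The proof uses linear algebra, Fano's inequality, and random coding. It
relies on no result of~\cite{ZNYN}.
\item Comparing coordinates recovers \cite[Thm.~3]{ZNYN} (Corollary~\ref{cor:old}),
apart from its fifth pair under the antenna shortage~\eqref{eq:short}, where we
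obtain a corrected pair. The CSIR region of \cite[Thm.~1]{ZNYN} follows along the
way (Proposition~\ref{prop:csir}).
\item The exception cannot be removed. Whenever~\eqref{eq:short} holds, the fifth
pair as printed is false for some channel (Theorem~\ref{thm:outer}). This converse
is not used in the achievability proof.
\end{enumerate}

\textit{Notation}: $\|\cdot\|$ is the Euclidean or spectral norm, $\sigma(\m F)$
is the smallest singular value of $\m F$, and $\m F^\dagger$ is its
pseudoinverse. The first $j$ columns of $\m F$ form $\m F_{[1:j]}$. We write
$(x)^+=\max(x,0)$ and compare pairs coordinatewise. Blocks of a matrix may be
empty.

\section{System Model}

We use the model of~\cite{ZNYN}. A transmitter with $M$ antennas sends independent
messages to two users with $N_1$ and $N_2$ antennas. In a block of $T$ channel
uses, User~$k$ receives
\begin{equation}
\m Y_k=\m H_k\m X+\m W_k,\qquad k=1,2,
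\end{equation}
where $\m X\in\CC^{M\times T}$ and $\m W_k$ has i.i.d.\ $\mathcal{CN}(0,1)$
entries. The energy of each codeword is at most $\rho$ per channel use. Fading and
noise are i.i.d.\ across blocks.

\subsubsection{Channel Correlation}
The channel is $\m H_k=\m G_k\boldsymbol\Sigma_k^{1/2}\m U_k^\Hh$, where
$\m U_k\in\CC^{M\times r_k}$ has orthonormal columns and $\boldsymbol\Sigma_k$ is
positive diagonal with trace $M$. The matrix $\m G_k\in\CC^{N_k\times r_k}$ has
finite differential entropy and $\mathbb E[\m G_k^\Hh\m G_k]=N_k\m I$. For
achievability we only use that $\m G_k$ has a density. The eigenspace $\Uc_k$ of
User~$k$ is the column span of $\m U_k$, and $r_0=\dim(\Uc_1\cap\Uc_2)$.

\subsubsection{Channel Information Availability}
The transmitter knows the fading distributions but not the realizations. With
CSIR, User~$k$ knows $\m H_k$. Without free CSIR it knows only the distribution,
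and $T\ge2\max(r_k,N_k)$ for both $k$.

\subsubsection{Achievable Rate and DoF}
A pair $(d_1,d_2)$ is achievable if there are achievable rates with
$R_k(\rho)/\log\rho\to d_k$ as $\rho\to\infty$. The achievable set is closed under
lowering a coordinate, and it is convex by time sharing.

Let $N_k^*=\min(N_k,r_k)$. An integer triple $(s_0,s_1,s_2)$ is \emph{admissible}
if $0\le s_0\le r_0$ and $0\le s_k\le r_k-r_0$ for $k=1,2$. It specifies the
numbers of common and private beams. For such a triple, put
\begin{equation}
m_k=\min(s_0+s_k,N_k),\qquad a_k=(m_k-s_0)^+,\qquad t=T-s_0-s_1-s_2 .
\end{equation}
Without free CSIR we have $t\ge0$, because $s_0+s_1+s_2\le r_1+r_2\le T$.

\section{Preliminaries and Useful Results}

The three lemmas of this section are routine. We prove them to keep the paper
self-contained.

\subsection{Precoder Design}

\begin{lemma}\label{lem:beams}
For each admissible triple there are matrices $\m V_i\in\CC^{M\times s_i}$,
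$i=0,1,2$, such that $\m H_1\m V_2=\m0$, $\m H_2\m V_1=\m0$, and the first $m_k$
columns of $\m H_k[\m V_0\ \m V_k]$ are almost surely linearly independent.
\end{lemma}

\begin{proof}
Extend a basis of $\Uc_1\cap\Uc_2$ to a basis of $\Uc_1$ and to a basis of
$\Uc_2$. The resulting $r_1+r_2-r_0$ vectors $\m b_i$ are linearly independent, so
there are dual vectors $\m v_j$ with $\m b_i^\Hh\m v_j$ equal to $1$ if $i=j$ and
$0$ otherwise. Form $\m V_0$ from $s_0$ duals of common vectors, and $\m V_k$ from
$s_k$ duals of the vectors added for $\Uc_k$.

Write $\m H_k=\sum_i\m g_{k,i}\m b_i^\Hh$, summing over the basis of $\Uc_k$. The
matrix with columns $\m g_{k,i}$ is $\m G_k$ times a fixed invertible matrix, so it
has a density. Any $m_k\le N_k$ of its columns are thus almost surely independent.
Finally, $\m H_k\m v_j$ equals $\m g_{k,j}$ if $\m b_j$ is in the basis of $\Uc_k$,
and is zero otherwise.
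\end{proof}

A similar choice of beams appears in the three-user example of~\cite{ZNYN}. It
does not require the non-common parts of the eigenspaces to be orthogonal.

We will transmit $\m X=\gamma\sqrt\rho\,(\m V_0\m Z_0+\m V_1\m Z_1+\m V_2\m Z_2)$,
where the $\m Z_i\in\CC^{s_i\times T}$ are bounded uniformly in $\rho$. For a small
constant $\gamma>0$, every block then meets the power constraint. With
$\m F_k=\gamma\m H_k[\m V_0\ \m V_k]$, User~$k$ observes
\begin{equation}\label{eq:reduced}
\rho^{-1/2}\m Y_k=\m F_k\begin{bmatrix}\m Z_0\\ \m Z_k\end{bmatrix}+\rho^{-1/2}\m W_k .
\end{equation}

\subsection{Decoding with Noisy Pilots}

Data symbols are independent and uniform on the grid
\begin{equation}
\Ac=\Big\{x\in\delta(\mathbb Z+i\mathbb Z):|x|\le\frac1{2T}\Big\},
\qquad \delta=\rho^{-1/2}\log\rho ,
\end{equation}
for which $\log|\Ac|=(1-o(1))\log\rho$.

\begin{lemma}\label{lem:decode}
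Let the joint law of $(\m F,\m E,\m w)$ be independent of $\rho$, with $\m F$
almost surely of full column rank. Let the square matrix $\boldsymbol\Delta$ and
the vector $\m z$ satisfy $\|\boldsymbol\Delta^{-1}\|\le2$ and $\|\m z\|\le\beta$
for a constant $\beta$. From the observations
\[
\hat{\m K}=\m F\boldsymbol\Delta+\rho^{-1/2}\m E,\qquad
\m y=\m F\boldsymbol\Delta\m z+\rho^{-1/2}\m w,
\]
rounding $\hat{\m K}^\dagger\m y$ recovers all entries of $\m z$ that lie in
$\Ac$, with probability tending to one.
\end{lemma}

\begin{proof}
With probability tending to one,
$\sigma(\hat{\m K})\ge\sigma(\m F)/2-\rho^{-1/2}\|\m E\|\ge\sigma(\m F)/4$. Since
$\m y-\hat{\m K}\m z=\rho^{-1/2}(\m w-\m E\m z)$, it follows on this event that
\[
\|\hat{\m K}^\dagger\m y-\m z\|\le
\rho^{-1/2}\,\frac{4(\|\m w\|+\beta\|\m E\|)}{\sigma(\m F)} .
\]
The fraction is almost surely finite and its law does not depend on $\rho$. Hence
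the right side is below $\delta/2$ with probability tending to one.
\end{proof}

\begin{lemma}\label{lem:code}
Suppose that each block carries $n_k$ symbols for User~$k$, who recovers them with
error probability $p_k\to0$. Then $(n_1/T,n_2/T)$ is achievable.
\end{lemma}

\begin{proof}
By Fano's inequality, the mutual information between the symbols of User~$k$ and
its decisions is at least $(1-p_k)n_k\log|\Ac|-1=(n_k-o(1))\log\rho$. Give the
users independent codebooks with i.i.d.\ uniform symbols, and encode block by
block. Averaged over the other codebook, each user has a discrete memoryless
channel from symbols to decisions. Random coding~\cite[Ch.~3]{EK} makes both error
probabilities vanish at any rates per block below these mutual informations.
\end{proof}

\section{Two-User Broadcast Channel: DoF Analysis}

\subsection{CSIR}

\begin{proposition}\label{prop:csir}
With CSIR, $(m_1,a_2)$ and $(a_1,m_2)$ are achievable for every admissible triple.
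\end{proposition}

\begin{proof}
Put symbols for User~1 in the first $m_1$ rows of
$\left[\begin{smallmatrix}\m Z_0\\ \m Z_1\end{smallmatrix}\right]$, symbols for
User~2 in the first $a_2$ rows of $\m Z_2$, and zeros elsewhere. If $a_2>0$, then
$s_0+a_2=m_2$. So for a user with symbols to decode, only the first $m_k$ columns
of $\m F_k$ are active in~\eqref{eq:reduced}. Apply Lemma~\ref{lem:decode} with
$\boldsymbol\Delta=\m I$ and $\m E=\m0$, and then Lemma~\ref{lem:code}. The second
pair follows by symmetry.
\end{proof}

This contains \cite[Thm.~1]{ZNYN}. The largest triple gives
$(N_1^*,(N_2^*-r_0)^+)$ and $((N_1^*-r_0)^+,N_2^*)$. If $N_k\le r_k$ for both $k$,
the choice $s_k=\min(N_k,r_k-r_0)$, $s_0=\min_k(N_k-r_k+r_0)^+$ gives the
remaining pairs $(s_0+s_1,s_2)$ and $(s_1,s_0+s_2)$.

\subsection{No Free CSIR}

\begin{theorem}\label{thm:main}
Without free CSIR, for every admissible triple the DoF pairs
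\begin{equation}
\Ec_1=\frac1T\big(m_1(s_2+t),\ m_2s_1+a_2t\big),\qquad
\Ec_2=\frac1T\big(m_1s_2+a_1t,\ m_2(s_1+t)\big)
\end{equation}
are achievable.
\end{theorem}

\begin{proof}
By symmetry it is enough to achieve $\Ec_1$. The data of User~1 and of User~2 are,
respectively,
\[
\begin{bmatrix}\m A_1&\m S_0\\ \m B_1&\m S_1\end{bmatrix}\in\CC^{(s_0+s_1)\times(s_2+t)}
\qquad\text{and}\qquad
\begin{bmatrix}\m A_2\\ \m B_2\end{bmatrix}\in\CC^{(s_0+s_2)\times s_1},\quad
\m S_2\in\CC^{s_2\times t},
\]
where the $\m A_k$ have $s_0$ rows and $\m S_0,\m S_1$ have $t$ columns. Fill the
first $m_1$, $m_2$, and $a_2$ rows of these three matrices with symbols, and set
the other rows to zero. This gives $m_1(s_2+t)$ symbols for User~1 and
$m_2s_1+a_2t$ for User~2.

Define $\m P_k\in\CC^{s_0\times s_k}$ by the linear system
\begin{equation}\label{eq:P}
\m P_2=\m A_1+\m P_1\m B_1,\qquad \m P_1=\m A_2+\m P_2\m B_2 .
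\end{equation}
It reads $[\m P_1\ \m P_2](\m I-\m B)=[\m A_2\ \m A_1]$ with
$\m B=\left[\begin{smallmatrix}\m0&\m B_1\\ \m B_2&\m0\end{smallmatrix}\right]$.
Both $\m B$ and $[\m A_2\ \m A_1]$ have at most $T$ rows and $T$ columns, with
entries of modulus at most $1/(2T)$. Their norms are therefore at most $1/2$, and
the system has a unique solution, with $\|\m P_k\|\le1$. Transmit the bounded
matrix
\begin{equation}\label{eq:Z}
\begin{bmatrix}\m Z_0\\ \m Z_1\\ \m Z_2\end{bmatrix}=
\begin{bmatrix}
\m I_{s_0}&\m P_1&\m P_2&\m S_0+\m P_1\m S_1\\
\m0&\m I_{s_1}&\m B_1&\m S_1\\
\m0&\m B_2&\m I_{s_2}&\m S_2
\end{bmatrix}.
\end{equation}
By~\eqref{eq:P}, the parts seen by the two users factor as
\begin{align}
\begin{bmatrix}\m Z_0\\ \m Z_1\end{bmatrix}
&=\begin{bmatrix}\m I&\m P_1\\ \m0&\m I\end{bmatrix}
\begin{bmatrix}\m I&\m0&\m A_1&\m S_0\\ \m0&\m I&\m B_1&\m S_1\end{bmatrix},
\label{eq:f1}\\
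\begin{bmatrix}\m Z_0\\ \m Z_2\end{bmatrix}
&=\begin{bmatrix}\m I&\m P_2\\ \m0&\m I\end{bmatrix}
\begin{bmatrix}\m I&\m A_2&\m0&\m S_0+\m P_1\m S_1-\m P_2\m S_2\\
\m0&\m B_2&\m I&\m S_2\end{bmatrix}.
\label{eq:f2}
\end{align}

User~$k$ absorbs the left factor into its channel. That factor is upper
triangular, so the first $m_k$ columns of the effective channel are
$\m F_{k[1:m_k]}\boldsymbol\Delta_k$, where $\boldsymbol\Delta_k$ is the leading
$m_k\times m_k$ block of the factor. Inverting the factor only changes the sign of
$\m P_k$, so $\|\boldsymbol\Delta_k^{-1}\|\le2$. The right factor contains all
columns of $\m I_{s_0+s_k}$ in known positions. These act as pilots and give
User~$k$ a noisy copy of $\m F_{k[1:m_k]}\boldsymbol\Delta_k$.

Every column of the right factor that holds symbols for User~$k$ is bounded and
vanishes below row $m_k$. For the last $t$ columns of~\eqref{eq:f2}, this is
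because $s_0+a_2=m_2$ whenever $a_2>0$. For the others it holds by construction.
By Lemmas~\ref{lem:beams} and~\ref{lem:decode}, each user recovers all its symbols
with probability tending to one. Lemma~\ref{lem:code} now gives $\Ec_1$.
\end{proof}

\begin{remark}
Restricted to the first $s_0+s_1+s_2$ slots, the right factors in~\eqref{eq:f1}
and~\eqref{eq:f2} span the two subspaces chosen by the users' data.
Equation~\eqref{eq:P} says that the rows of $[\m I\ \m P_1\ \m P_2]$ lie in both.
Each factorization by itself is a product superposition in the sense
of~\cite{LN2}, with the triangular factor used in~\cite{ZNYN}. The new step is to
make both hold for one signal.
\end{remark}

\subsection{Recovering the Five Families}

The statement of \cite[Thm.~3]{ZNYN} is symmetric in the users, so let
$s_1\ge s_2$. Put $u=s_2+t=T-s_0-s_1$ and $b_2=\min(s_2,N_2)$. Note that
$a_k=\min(s_k,(N_k-s_0)^+)$ and $a_2\le b_2\le m_2$. In this notation, the theorem
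asserts that the single-user pairs $(N_1^*(1-N_1^*/T),0)$ and
$(0,N_2^*(1-N_2^*/T))$ are achievable, together with
\begin{align*}
\Dc_1&=\tfrac1T\big(\min(s_0,N_1)s_2,\ m_2(s_1+t)\big),\\
\Dc_2&=\tfrac1T\big(m_1u,\ \min(s_0,N_2)s_1\big),\\
\Dc_3&=\tfrac1T\big(m_1u,\ b_2(s_1-s_2)+a_2u\big),\\
\Dc_4&=\tfrac1T\big(a_1u,\ b_2(s_1-s_2)+m_2u\big),\\
\Dc_5&=\tfrac1T\big(m_1u,\ m_2(s_1-s_2)+b_2u\big)
\end{align*}
for all admissible triples, and the convex hull of these pairs and the origin. We
also define the corrected pair
\[
\Dc_5^\circ=\tfrac1T\big(m_1u,\ m_2(s_1-s_2)+a_2u\big).
\]

\begin{corollary}\label{cor:old}
The single-user pairs, $\Dc_1,\dots,\Dc_4$, and $\Dc_5^\circ$ are achievable. So
is $\Dc_5$, unless
\begin{equation}\label{eq:short}
s_2\ge1\quad\text{and}\quad\min(s_0,N_1-s_1)>(N_2-s_2)^+ .
\end{equation}
The convex hull of all these pairs and the origin is achievable. In particular,
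\cite[Thm.~3]{ZNYN} holds as printed whenever $N_1\ge r_1$ and $N_2\ge r_2$.
\end{corollary}

\begin{proof}
Taking $s_0+s_k=N_k^*$, with no private beams for the other user, makes $\Ec_k$
dominate the single-user pair of User~$k$. For any triple, $a_k\le m_k$ gives
\[
\Ec_1\ge\tfrac1T\big(m_1u,\ m_2(s_1-s_2)+a_2u\big),\qquad
\Ec_2\ge\tfrac1T\big(a_1u,\ m_2(s_1-s_2)+m_2u\big).
\]
Hence $\Dc_3\le\Dc_5^\circ\le\Ec_1$ and $\Dc_4\le\Ec_2$. Also $\Dc_2\le\Ec_1$ and
$\Dc_1\le\Ec_2$, because $\min(s_0,N_k)\le m_k$.

Let $e=(N_2-s_2)^+$. If $s_2=0$ or $s_0\le e$, then $a_2=b_2$ and
$\Dc_5=\Dc_5^\circ$. This covers $N_2\ge r_2$. The only other way
for~\eqref{eq:short} to fail is that $s_0>e$ and $N_1\le s_1+e$. Lowering $s_0$ to
$e$ then keeps $m_1=N_1$, $m_2=N_2$, and $b_2$ unchanged and increases $u$. It can
only increase $\Dc_5$, and it returns us to the previous case.
\end{proof}

The gain over~\cite{ZNYN} can be strict. For $r_1=r_2=2$, $r_0=1$, and
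$N_1,N_2\ge2$, the largest sum DoF in \cite[Thm.~3]{ZNYN} is $3-6/T$. The pair
$\Ec_1$ with $s_0=s_1=s_2=1$ has sum $3-5/T$.

It remains to explain~\eqref{eq:short}. The hybrid scheme of~\cite{ZNYN} credits
User~2 with $b_2$ streams in the last $u$ slots. In those slots User~2 also hears
data for User~1 on the $s_0$ common beams, and nulling it leaves room for only
$a_2$ streams. The next result shows that no other scheme can repair the claim.

\begin{theorem}\label{thm:outer}
Let $s_1\ge s_2$, let~\eqref{eq:short} hold, and put $c=\min(s_0,N_1-s_1)$. There
is a Rayleigh fading channel with $r_0=s_0$ and $r_k=s_0+s_k$ for which, for every
$T$ and even with CSIR, each achievable pair satisfies
\begin{equation}\label{eq:outer}
\frac{d_1-s_1}{c+s_2}+\frac{d_2}{N_2}\le1 .
\end{equation}
The pair $\Dc_5$ violates~\eqref{eq:outer} for all sufficiently large $T$.
\end{theorem}

\begin{proof}
See the Appendix.
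\end{proof}

\begin{example}
For $s_0=s_1=s_2=1$, $N_1=2$, and $N_2=1$, the bound is $d_1+2d_2\le3$. The pair
$\Dc_5=(1-2/T)(2,1)$ violates it for every $T\ge9$.
\end{example}

\section{Discussion and Conclusion}

The matrix~\eqref{eq:Z} does the work of product superposition, rate splitting,
and their hybrid. In its first $s_0+s_1+s_2$ slots, each user receives $m_k$
symbols in every slot that is not one of its own pilot slots. In the remaining $t$
slots, the users operate at a CSIR pair of Proposition~\ref{prop:csir}.

For given stream and antenna numbers, Corollary~\ref{cor:old} and
Theorem~\ref{thm:outer} show that the printed $\Dc_5$ is achievable on all
channels of the model if and only if~\eqref{eq:short} fails. We do not claim that
the region of Theorem~\ref{thm:main} is optimal, and we have not treated the
finite-SNR or $K$-user results of~\cite{ZNYN}.

\appendix[Proof of Theorem~\ref{thm:outer}]

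We adapt the statistical equivalence argument of Huang, Jafar, Shamai, and
Vishwanath~\cite{HJSV}. Divide $M=s_0+s_1+s_2$ transmit antennas into groups
$0,1,2$ of sizes $s_0,s_1,s_2$. User~$k$ hears groups $0$ and $k$ through i.i.d.\
$\mathcal{CN}(0,M/(s_0+s_k))$ coefficients and does not hear the third group.
By~\eqref{eq:short}, $c\ge1$ and $c+s_2>N_2$. Extend User~2 to a virtual receiver
with $c+s_2$ antennas by adding independent antennas of the same kind.

Consider a reliable code of length $n$, and let $\omega$ be the message of User~2.
Inputs and outputs now span all $n$ channel uses, and $\m H$ denotes all fading
coefficients. Each term $nO(1)$ below is at most $n$ times a constant that does
not depend on $n$ or $\rho\ge1$. With $\m y_1,\m y_2,\dots$ the outputs of the
virtual antennas, define
\[
J(j)=I(\m X;\m y_1,\dots,\m y_j\mid\omega,\m H).
\]
The increment $J(j+1)-J(j)$ equals
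$h(\m y_{j+1}\mid\m y_1,\dots,\m y_j,\omega,\m H)-n\log(\pi e)$. It is
nonincreasing in $j$, because the antennas are exchangeable and conditioning
reduces entropy. Since $J(0)=0$,
\begin{equation}\label{eq:concave}
\frac{J(c+s_2)}{c+s_2}\le\frac{J(N_2)}{N_2}.
\end{equation}
For User~2, Fano's inequality and the power constraint give
\begin{equation}\label{eq:R2}
nR_2\le I(\m X;\m Y_2\mid\m H)-J(N_2)+o(n)\le nN_2\log\rho-J(N_2)+nO(1).
\end{equation}

For User~1, Fano's inequality gives $nR_1\le I(\m X;\m Y_1\mid\omega,\m H)+o(n)$.
In each block, rotate $\m Y_1$ by a unitary matrix that depends only on the
coefficients from group~1 and removes that group from the last $N_1-s_1$ outputs.
Those outputs see group~0 alone, through i.i.d.\ Gaussian coefficients and in
white noise. Let $\m Y'$ consist of $c$ of them, with channel matrix $\m G'$. We
apply the chain rule, starting with $\m Y'$, and bound three contributions.
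\begin{itemize}
\item The same kind of rotation at the virtual receiver removes group~2 and leaves
$c$ outputs of the same form as $\m Y'$. Their coefficient variance is at least as
large, since $s_2\le s_1$. Scaling them and adding noise simulates $\m Y'$, so
$I(\m X;\m Y'\mid\omega,\m H)\le J(c+s_2)$.
\item The first $s_1$ rotated outputs contribute at most $ns_1\log\rho+nO(1)$, by
the power constraint.
\item Further outputs exist only if $c=s_0$, in which case $\m G'$ is almost surely
invertible. Such an output, with channel row $\m g$, differs from
$\m g\m G'^{-1}\m Y'$ by Gaussian noise of variance $1+\|\m g\m G'^{-1}\|^2$. It
contributes at most $n\,\mathbb E\log(1+\|\m g\m G'^{-1}\|^2)=nO(1)$.
\end{itemize}
Therefore $nR_1\le ns_1\log\rho+J(c+s_2)+nO(1)$. Combining this
with~\eqref{eq:concave} and~\eqref{eq:R2} yields
\[
\frac{R_1-s_1\log\rho}{c+s_2}+\frac{R_2}{N_2}\le\log\rho+O(1),
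\]
which proves~\eqref{eq:outer}.

As $T\to\infty$, the pair $\Dc_5$ tends to $(m_1,b_2)=(s_1+c,\min(s_2,N_2))$. At
this point the left side of~\eqref{eq:outer} is
\[
\frac{c}{c+s_2}+\min\Big(\frac{s_2}{N_2},1\Big)>\frac{c}{c+s_2}+\frac{s_2}{c+s_2}=1,
\]
where we used $c\ge1$, $s_2\ge1$, and $c+s_2>N_2$. \qed

\end{document}
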